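\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage[T1]{fontenc}
\usepackage{bm}

\title{\boldmath Gravitational lensing by a magnetized compact object in an anisotropic plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study weak gravitational lensing by a Schwarzschild black hole immersed in a uniform magnetic field and a cold plasma, keeping the full anisotropy of the dispersion relation. We obtain the deflection of the ordinary and extraordinary modes in closed form, for any direction of the field and without expanding in the plasma or cyclotron frequency. Earlier work predicted that the field splits the Einstein ring into two rings. We show that a ring survives only if the field points along the line of sight. Otherwise each mode forms four or eight images of an aligned source. The extraordinary mode always has two or four images. The splitting linear in the field is one half of the earlier value. We also find the magnifications and time delays, and show that a spherical inhomogeneity of the plasma cannot restore the ring.}

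\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

A plasma makes the gravitational bending of light depend on frequency. Ray optics in a dispersive medium on a curved spacetime was developed in Refs.~\cite{Synge60,Perlick00}. The weak deflection angle in an unmagnetized plasma was found in~\cite{Kogan10}, and rays in the Kerr spacetime were studied in~\cite{Perlick17}. Later work covers arbitrary dispersive media~\cite{Tsupko21}, moving media~\cite{Pfeifer25} and general static spherical lenses~\cite{Li26}. In all these papers the refractive index in the rest frame of the medium is independent of direction. As stressed in~\cite{Pfeifer25}, the Hamiltonian used there does not apply to a magnetized medium.

The dispersion relation of a magnetized cold plasma in general relativity was derived by Breuer and Ehlers~\cite{Breuer80}. Rays of the two modes near black holes were traced numerically in~\cite{Broderick03}. Phase and group velocities for a radial wave vector in the Schwarzschild spacetime were considered in~\cite{Guzman26}. The authors of Refs.~\cite{Er23,Er25} included birefringence in the thin lens equation in order to study the rotation of the polarization plane. Direction-dependent bending is also known in Lorentz-violating theories~\cite{Tso11,Schreck15}, and lenses in an anisotropic universe were discussed in~\cite{Fleury21,Muniz26}.

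The work closest to ours is that of Turimov, Ahmedov, Abdujabbarov and Bambi~\cite{Turimov18}. For a black hole of mass $M$ in a uniform field and a homogeneous plasma, they found a radial deflection
\begin{equation}\label{old}
\alpha=\frac{2M}{b}\left(1+\frac{1}{n^2}\right) ,
\end{equation}
where $b$ is the impact parameter and $n$ is the refractive index of either mode. They concluded that the Einstein ring splits into two rings, in analogy with the Zeeman effect. Equation~(\ref{old}) results from inserting the magnetized index into the formula of~\cite{Kogan10}. This omits three effects that are also of first order in $M$. The ray does not follow the wave vector, the redshift changes the ratio of the cyclotron and photon frequencies, and gravity distorts the magnetic field.

The aim of this paper is to solve the same problem with all three effects included. To our knowledge, no analytic solution has been given before. In Sect.~\ref{theory}, we describe the two modes and derive the deflection angle, Eq.~(\ref{alpha}), with an estimate of the error. In Sect.~\ref{observation}, we determine the number, positions, magnifications and time delays of the images. Sect.~\ref{conclusion} collects the results.

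We use the signature $(-,+,+,+)$ and set $G=c=1$. Products of boldface vectors are Euclidean.

\section{Theoretical framework \label{theory}}

\subsection{Uniform magnetic field around a static black hole}

In isotropic coordinates the Schwarzschild metric is
\begin{equation}
ds^2=-N^2dt^2+\Omega^2\,d\bm r\cdot d\bm r\ ,\qquad
N=\frac{1-M/2r}{1+M/2r}\ ,\qquad \Omega=\Big(1+\frac{M}{2r}\Big)^2 .
\end{equation}
The magnetic field is Wald's solution~\cite{Wald74}, with asymptotic value $\bm B$. A static observer measures the field $N\bm B+(1-N)(\bm B\cdot\hat{\bm r})\hat{\bm r}$. The electron plasma is cold and at rest, and its plasma frequency $\omega_p$ is constant until Sect.~\ref{inhom}. As in~\cite{Kogan10,Turimov18}, the plasma and the field form a prescribed background. We neglect their gravity and do not model the force that supports the plasma. We use geometrical optics, with the two modes propagating independently.

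Let a photon have conserved frequency $\omega$ and covariant spatial momentum $\omega\bm n$, and put
\begin{equation}
X=\frac{\omega_p^2}{\omega^2}\ ,\qquad \bm Y=\frac{e\bm B}{m_e\omega}\ ,\qquad Y=|\bm Y|=\frac{\omega_c}{\omega}>0\ .
\end{equation}
The local frequency is $\omega/N$. The corresponding quantities in the frame of the plasma are therefore
\begin{equation}\label{local}
\bm n_{\rm loc}=\frac{N}{\Omega}\,\bm n\ ,\qquad X_{\rm loc}=N^2X\ ,\qquad
\bm Y_{\rm loc}=N\big[N\bm Y+(1-N)(\bm Y\cdot\hat{\bm r})\hat{\bm r}\big]\ .
\end{equation}

\subsection{Photon motion in the magnetized plasma}

The Appleton--Hartree dispersion relation~\cite{Breuer80,Budden85} can be written as $H=0$, with
\begin{equation}\label{H}
H(\bm n,X,\bm Y)=\frac12\big[X(\bm Y\cdot\bm n)^2-F(w)\big]\ ,\qquad
F=(1-X)\frac{\delta^2}{w}-Y^2\delta\ ,
\end{equation}
where $w=1-n^2$ and $\delta=w-X$. The dispersion polynomial used in~\cite{Turimov18} equals $2\omega^8wH$, so we describe the same medium. The rays are the trajectories of the Hamiltonian $H(\bm n_{\rm loc},X_{\rm loc},\bm Y_{\rm loc})$ in the canonical variables $(\bm r,\bm n)$.

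In this subsection we set $M=0$. We consider the two branches that become vacuum waves at high frequency, namely the ordinary (O) and extraordinary (E) modes, everywhere above their cutoffs:
\begin{align}
&\text{O mode }(\sigma=+1): && 0<X<1\ , && \frac{X}{1+Y}\le w\le X\ ,\\
&\text{E mode }(\sigma=-1): && 0<X<1-Y\ , && \frac{X(1-X)}{1-X-Y^2}\le w\le\frac{X}{1-Y}\ .
\end{align}
In both ranges $0<w<1$ and $F\ge0$. The angle $\psi$ between $\bm n$ and $\bm B$ is given by $\cos^2\psi=F/[XY^2(1-w)]$. Thus $w$ labels the direction of propagation, with $w=X/(1+\sigma Y)$ along the field and $F=0$ across it.

A prime denotes $\partial/\partial w$ at fixed $X$ and $Y$. On $H=0$ we have
\begin{align}
\bm V\equiv\frac{\partial H}{\partial\bm n}&=F'\bm n+X(\bm Y\cdot\bm n)\bm Y\ ,
&\frac{\partial^2H}{\partial n_i\partial n_j}&=F'\delta_{ij}-2F''n_in_j+XY_iY_j\ ,\label{dH1}\\
\bm H_Y\equiv\frac{\partial H}{\partial\bm Y}&=\delta\,\bm Y+X(\bm Y\cdot\bm n)\bm n\ ,
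&X\frac{\partial H}{\partial X}&=\frac12\Big(wF'+\frac{X\delta^2}{w}\Big)\ ,\label{dH2}
\end{align}
where
\begin{equation}
F'=(1-X)\frac{\delta(w+X)}{w^2}-Y^2\ ,\qquad F''=\frac{2(1-X)X^2}{w^3}\ .
\end{equation}
We will need the combinations
\begin{align}
G_1&=\bm n\cdot\bm V=F+(1-w)F'=(1-X)\Big[\frac{\delta\,[\,w(1-X)+X(1-w)]}{w^2}-Y^2\Big]\ ,\label{G1}\\
G_2&=\bm n\cdot\bm V+2X\frac{\partial H}{\partial X}+\bm Y\cdot\bm H_Y=F+F'+\frac{\delta^2}{w}\ ,\\
G_3&=\delta F'-XF=(1-X)\,\delta\Big[\frac{\delta\,[\,w(1-X)+X]}{w^2}-Y^2\Big]\ ,\label{G3}\\
Z&=F'^2-2FF''=\big[(1-X)\eta^2-Y^2\big]^2-4(1-X)\eta^2(1+\eta)\big[(1-X)\eta+Y^2\big]\ ,\label{Z}
\end{align}
with $\eta=X/w-1$.

For the O mode, $-Yw\le\delta\le0$. Hence $F'\le-Y^2$, $G_1<0$ and $G_2=G_1+wF'+\delta^2/w<0$. Also $G_3\ge0$, with equality only at $w=X$. Since $|\delta|<1-w<1$, comparing Eqs.~(\ref{G1}) and (\ref{G3}) term by term gives $G_3<|G_1|$.

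For the E mode, $\delta>0$, and $F\ge0$ means that $(1-X)\delta/w\ge Y^2$. Hence $F'\ge XY^2/w>0$, and $G_1$, $G_2$ and $G_3$ are positive.

For both modes, then, $F'$, $G_1$ and $G_2$ are nonzero and have the same sign. In particular $\cos^2\psi$ is monotonic in $w$, because its derivative is a positive multiple of $G_1$.

\textbf{Optical coefficients --}
At fixed wave vector, $\omega\,\partial H/\partial\omega=-G_2$, so the group velocity is $\bm V/G_2$. We take the $z$-axis along it and write $\bm V=uF'\hat{\bm z}$, with $u>0$. Let $\vartheta\in[0,\pi/2]$ be the angle between this axis and the field lines. We take axis 1 along the transverse part of $\bm Y$, whose length is $Y_\perp=Y\sin\vartheta$. Equation~(\ref{dH1}) gives
\begin{equation}\label{u}
u^2=1-w+\frac{2F}{F'}+\frac{XY^2F}{F'^2}\ ,\qquad
Y_\perp^2=\frac{Y^2(1-w)-F/X}{u^2}\ ,
\end{equation}
so that $\vartheta=0$ exactly when $\psi=0$. Since $\bm V$ has no transverse part, $n_1=-X(\bm Y\cdot\bm n)Y_\perp/F'$, and therefore $H_{Y1}=Y_\perp G_3/F'$.

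Let us now shift $\bm n$ by a transverse vector $\bm q$ and by $-h$ along $z$. The equation $H=0$ gives $h=\frac12\bm q\cdot K\bm q+O(q^3)$, where $K={\rm diag}(K_1,K_2)$ is the transverse Hessian of $H$ divided by $uF'$:
\begin{equation}\label{K}
K_1=\frac1u\Big(1+\frac{XY_\perp^2Z}{F'^3}\Big)\ ,\qquad K_2=\frac1u\ .
\end{equation}
These are the principal curvatures of the refractive index surface. Their role in the spreading of rays is classical~\cite{Lighthill60,Budden85}. We also define
\begin{equation}\label{AC}
n_z=\frac{G_1}{uF'}\ ,\qquad \frac1{v_g}=\frac{G_2}{uF'}\ ,\qquad
C=\frac{Y_\perp H_{Y1}}{uF'}=\frac{Y_\perp^2G_3}{uF'^2}\ ,\qquad
A=n_z+\frac1{v_g}+C\ .
\end{equation}
Here $n_z>0$ is the component of $\bm n$ along the ray, and $v_g>0$ is the group speed. The coefficients have three properties:
\begin{itemize}
\item[(i)] $K_1$ and $K_2$ are positive. For the E mode, $K_1>K_2$ whenever $\vartheta\neq0$.
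\item[(ii)] $0\le2C<A$.
\item[(iii)] $C=0$ and $K_1=K_2$ hold together if and only if $\vartheta=0$.
\end{itemize}

To prove (i) for the O mode, we use $Z\le F'^2$ and $F'\le-Y^2$, which give $K_1/K_2\ge1-X$. For the E mode, $Z'=-2FF'''\ge0$, and $Z=F'^2>0$ at the lower end of the range of $w$. Hence $Z>0$ throughout. Both index surfaces are thus strictly convex, and each ray direction has a single wave vector per mode.

To prove (ii), note first that $G_3\ge0$. For the O mode, $Y_\perp^2\le|F'|$ and $G_3<|G_1|$ give $C<n_z$. For the E mode, $Y_\perp^2G_3/F'\le Y^2\delta\le(1-X)\delta^2/w<G_2$, which gives $C<1/v_g$.

To prove (iii), suppose that $\vartheta\ne0$ and $C=0$. Then $G_3=0$, so we have the O mode with $w=X$. There $F=0$, $F'=-Y^2$ and $Y_\perp=Y$, so that $K_1/K_2=1-X\neq1$. The converse is immediate.

\subsection{Deflection angle around a static black hole}
\label{defl}

We now restore $M$ and write $\bm r=(\bm\xi,z)$. Since $uF'\ne0$, the exact dispersion relation can be solved for $h$. The solution is analytic in $\bm q$, $M/r$ and $\hat{\bm r}$ when $\bm q$ and $M/r$ are small. With $z$ as the parameter, the exact ray equations are
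\begin{equation}\label{ray}
\frac{d\bm\xi}{dz}=\frac{\partial h}{\partial\bm q}\ ,\qquad
\frac{d\bm q}{dz}=-\frac{\partial h}{\partial\bm\xi}\ .
\end{equation}
To first order in $M/r$, Eq.~(\ref{local}) changes $\bm n$, $X$ and $\bm Y$ by $-M/r$ times $2\bm n$, $2X$ and $2\bm Y-(\bm Y\cdot\hat{\bm r})\hat{\bm r}$, respectively. Dividing the resulting change of $H$ by $uF'$, we obtain
\begin{align}
h&=\frac12\bm q\cdot K\bm q+U+O\Big(q^3+\frac{qM}{r}+\frac{M^2}{r^2}\Big)\ ,\label{h}\\
U&=-\frac Mr\Big[n_z+\frac1{v_g}+\frac{\bm Y\cdot\bm H_Y-(\bm Y\cdot\hat{\bm r})(\bm H_Y\cdot\hat{\bm r})}{uF'}\Big]\ .
\end{align}
The numerator of the last fraction is
\[
Y_\perp H_{Y1}\Big(1-\frac{\xi_1^2}{r^2}\Big)+Y_zH_{Yz}\frac{\xi^2}{r^2}-\big(Y_\perp H_{Yz}+Y_zH_{Y1}\big)\frac{\xi_1z}{r^2}\ .
\]
We integrate $U$ along the line $\bm\xi=\bm b=b(\cos\varphi,\sin\varphi)$, using $\int dz/r=-2\ln b+{\rm const}$ and $\int dz/r^3=2/b^2$. The second term above contributes a constant, and the third is odd in $z$. Up to a constant,
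\begin{equation}\label{Psi}
\Psi(\bm b)\equiv\int U\,dz=2M\big(A\ln b+C\cos^2\varphi\big)\ .
\end{equation}
The passage of the lens changes $\bm q$ by $-\nabla\Psi$, and hence changes the direction of the ray by $-K\nabla\Psi$. The deflection angle $\bm\alpha=K\nabla\Psi$ is therefore
\begin{equation}\label{alpha}
\boxed{\ \bm\alpha=\frac{2M}{b}\big(a_1\cos\varphi,\ a_2\sin\varphi\big)\ ,\quad
a_1=K_1(A+2C\sin^2\varphi)\ ,\quad a_2=K_2(A-2C\cos^2\varphi)\ }
\end{equation}
Together with Eqs.~(\ref{u})--(\ref{AC}), this is our main formula. By (i) and (ii), $a_1$ and $a_2$ are positive. The deflection is in general not radial.

\textbf{Accuracy of the approximation --}
Let the observer be at $\bm\xi=0$, $z=D_{\rm l}$, and the source at $\bm\xi=D_{\rm s}\bm\beta$, $z=-D_{\rm ls}$, where $D_{\rm s}=D_{\rm l}+D_{\rm ls}$. The vacuum Einstein angle is $\Theta_{\rm E}=(4MD_{\rm ls}/D_{\rm l}D_{\rm s})^{1/2}$. We fix the mode, $X$, $Y$, $\vartheta$ and $D_{\rm l}/D_{\rm s}$, and let $\epsilon\equiv\Theta_{\rm E}\to0$, with $\ell=|\ln\epsilon|$.

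Denote by $\bm q_o$ and $\bm q_s$ the values of $\bm q$ at the observer and at the source. The image position is $\bm\theta=-K\bm q_o$, which up to $O(\epsilon^2)$ is the direction from which the energy arrives. We claim that the exact rays and their eikonal $S=\omega\int\bm n\cdot d\bm r$ satisfy
\begin{align}
\bm\beta&=\bm\theta-\frac{D_{\rm ls}}{D_{\rm s}}\,\bm\alpha(D_{\rm l}\bm\theta)+O(\epsilon^2\ell)\ ,\label{lens}\\
\frac S\omega&=S_0+\frac{D_{\rm l}D_{\rm s}}{2D_{\rm ls}}(\bm\theta-\bm\beta)\cdot K^{-1}(\bm\theta-\bm\beta)-\Psi(D_{\rm l}\bm\theta)+O(M\epsilon\ell)\ ,\label{S}
\end{align}
where $S_0$ is the same for all images of the mode. The estimates are uniform for $\bm\theta/\Theta_{\rm E}$ in any compact set that excludes the origin. They remain valid after differentiation with respect to $\bm\theta/\Theta_{\rm E}$ or $\ln\omega$.

To see this, put $\bm b=D_{\rm l}\bm\theta$ and $r_0=(b^2+z^2)^{1/2}$, so that $b\sim\epsilon D_{\rm s}$ and $M\sim\epsilon b$. Equations~(\ref{ray}) and (\ref{h}) give
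\begin{equation}\label{ray2}
\frac{d\bm\xi}{dz}=K\bm q+O\Big(q^2+\frac Mr\Big)\ ,\qquad
\frac{d\bm q}{dz}=-\frac{\partial U}{\partial\bm\xi}+O\Big(\frac{qM}{r^2}+\frac{M^2}{r^3}\Big)\ .
\end{equation}
We follow the ray backward from the observer for as long as $r\ge r_0/2$. The second equation gives $d\bm q/dz=O(M/r_0^2)$. Hence $q=O(\epsilon)$, and $\bm q=\bm q_o+O(M/r_0)$ for $z\ge0$. The first equation then gives
\begin{equation}\label{xi}
\bm\xi(z)=\bm b+O(\epsilon|z|+M\ell)\ .
\end{equation}
It follows that $r=r_0[1+O(\epsilon\ell)]$, so the condition $r\ge r_0/2$ holds up to the source. In the same way, $\bm q=\bm q_s+O(M/r_0)$ for $z\le0$.

We now integrate the second equation in~(\ref{ray2}). By Eq.~(\ref{xi}), replacing $\bm\xi$ by $\bm b$ produces an error of order $\int Mr_0^{-3}(\epsilon|z|+M\ell)\,dz=O(\epsilon^2\ell)$. The remainder term and the extension of the integral to infinity each give $O(\epsilon^2)$. Thus $\bm q_o-\bm q_s=-\nabla\Psi(\bm b)+O(\epsilon^2\ell)$. The first equation gives $D_{\rm s}\bm\beta=\bm b-D_{\rm ls}K\bm q_s+O(M\ell)$, and Eq.~(\ref{lens}) follows.

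Apart from terms fixed by the end points, $S/\omega=\int(\bm q\cdot d\bm\xi/dz-h)\,dz$. The same estimates reduce this integral to
\[
\tfrac12D_{\rm l}\,\bm q_o\cdot K\bm q_o+\tfrac12D_{\rm ls}\,\bm q_s\cdot K\bm q_s-\Psi(\bm b)+{\rm const}+O(M\epsilon\ell)\ ,
\]
which gives Eq.~(\ref{S}). Finally, $h$ is analytic, so the argument also holds for $\bm\theta/\Theta_{\rm E}$ and $\ln\omega$ in small fixed complex neighborhoods. Cauchy's inequality then bounds the derivatives of the remainders.

By the inverse function theorem, for small $\epsilon$ each nondegenerate solution of the leading-order lens equation corresponds to exactly one exact ray. For a source off the caustics, these are all the images on the scale $\Theta_{\rm E}$.

\textbf{Propagation along the field --}
For $\vartheta=0$ we have $w=X/(1+\sigma Y)$, $C=0$ and
\begin{equation}\label{par}
K_1=K_2=\frac1n\Big[1+\frac{\sigma Yw}{2(1-X)}\Big]\ ,\qquad
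A=\frac1n\Big[2-w-\frac{\sigma Yw}{2(1+\sigma Y)}\Big]\ .
\end{equation}
The deflection is radial, but it differs from Eq.~(\ref{old}).

\textbf{Propagation across the field --}
For the O mode at $\vartheta=\pi/2$ we have $n^2=1-X$, $K_1=n$, $K_2=1/n$, $A=n+1/n$ and $C=0$. Hence
\begin{equation}\label{perpO}
\bm\alpha=\frac{2M}{b}\Big((2-X)\cos\varphi,\ \frac{2-X}{1-X}\sin\varphi\Big)\ .
\end{equation}
A ray in the magnetic equatorial plane ($\varphi=\pi/2$) obeys Eq.~(\ref{old}). A ray passing over a magnetic pole ($\varphi=0$) is bent \emph{less} than in vacuum, so the plasma correction has the opposite sign. For the E mode, $w=X(1-X)/(1-X-Y^2)$ and
\begin{equation}\label{perpE}
K_1=\frac{1+w}{n}\ ,\quad K_2=\frac1n\ ,\quad C=\frac{w(w-X)}{nX}\ ,\quad
A=n+\frac1n\Big[1+\frac{XY^2}{(1-X-Y^2)^2}\Big]+C\ .
\end{equation}
Equatorial rays provide an independent check. They stay perpendicular to the field, and so move as in an isotropic medium with effective index $(\Omega/N)\,n(N^2X,N^2Y)$. This gives $\alpha=(4M/b)(1-X\partial_X\ln n-Y\partial_Y\ln n)$, in agreement with Eq.~(\ref{alpha}) for both modes.

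\textbf{Weak magnetic field --}
Let $Y\to0$ at fixed $X$ and $\vartheta<\pi/2$. Then $\delta=-\sigma XY\cos\vartheta$, $F'=2(1-X)\delta/X$ and $F/F'=\delta/2$, each up to $O(Y^2)$. Also $Z=O(Y^3)$ and $G_3=O(Y^2)$, so that $K_1-K_2$ and $C$ are $O(Y^2)$. To the same accuracy, $u^2=1-X$ and $uA=2-X+\delta/[2(1-X)]$. Therefore
\begin{equation}\label{half}
\alpha=\frac{2M}{b}\Big[1+\frac1{1-X}-\frac{\sigma XY\cos\vartheta}{2(1-X)^2}+O(Y^2)\Big]\ .
\end{equation}
At $Y=0$ we recover the result of~\cite{Kogan10}. The expansion of Eq.~(\ref{old}) contains the same linear term without the factor $1/2$. The ``Zeeman'' splitting is thus one half of the value in~\cite{Turimov18}, for every $X$.

\section{Observational effects \label{observation}}

From now on we use Eq.~(\ref{lens}) at leading order. Setting $\bm\theta=\Theta_{\rm E}\bm x/\sqrt2$, $\bm\beta=\Theta_{\rm E}\bm y/\sqrt2$ and $\bm x=\rho(\cos\varphi,\sin\varphi)$, we get
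\begin{equation}\label{map}
y_1=\Big(\rho-\frac{a_1}{\rho}\Big)\cos\varphi\ ,\qquad
y_2=\Big(\rho-\frac{a_2}{\rho}\Big)\sin\varphi\ .
\end{equation}
An instrument that measures wave normals instead of rays records $K^{-1}\bm\theta$. This does not affect the number or the brightness of the images.

The flux of an image is proportional to $|\det(\partial\bm q_s/\partial\bm\xi_o)|$ at fixed source position. Because the flow (\ref{ray}) is Hamiltonian, this equals $|\det(\partial\bm\xi_s/\partial\bm q_o)|^{-1}$ at fixed observer position. The magnification is therefore $|\mu|$, with $\mu=1/J$ and $J=\det(\partial\bm y/\partial\bm x)$, as in vacuum~\cite{Schneider92}.

\subsection{Homogeneous plasma}

The departure from circular symmetry is measured by
\begin{equation}\label{P}
P_1=(K_1-K_2)A+2CK_2\ ,\qquad P_2=(K_1-K_2)A+2CK_1\ .
\end{equation}
From Eq.~(\ref{alpha}),
\begin{equation}\label{f}
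f\equiv a_1-a_2=P_1\cos^2\varphi+P_2\sin^2\varphi\ ,\qquad K_2a_1-K_1a_2=2CK_1K_2\ .
\end{equation}
Differentiating Eq.~(\ref{map}), we find
\begin{equation}\label{J}
\rho^4J=\rho^4+\rho^2\big[f\cos2\varphi+C(K_1-K_2)\sin^22\varphi\big]-a_1a_2-2C^2K_1K_2\sin^22\varphi\ .
\end{equation}

\textbf{Einstein ring and Einstein cross --}
Let $\bm y=0$. There are always two images on each axis, with angular radii and signed magnifications
\begin{equation}\label{cross}
\Theta_i=\Theta_{\rm E}\sqrt{\frac{K_iA}{2}}\ ,\qquad
\mu_1=\frac{K_1A}{2P_1}\ ,\qquad \mu_2=-\frac{K_2A}{2P_2}\ .
\end{equation}
An image off the axes requires $\rho^2=a_1=a_2$, and hence $f=0$. A ring therefore exists if and only if $P_1=P_2=0$. Since $P_2-P_1=2C(K_1-K_2)$ and $A>0$, this is equivalent to $C=0$ and $K_1=K_2$. By property (iii), \emph{the Einstein ring exists if and only if the magnetic field is parallel to the line of sight.}

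For $\vartheta\ne0$, Eq.~(\ref{f}) shows that there are exactly four images if $P_1P_2\ge0$, and exactly eight if $P_1P_2<0$. The four additional images have
\begin{equation}\label{eight}
\tan^2\varphi=-\frac{P_1}{P_2}\ ,\qquad \rho^2=\frac{2CK_1K_2}{K_2-K_1}\ ,\qquad \mu=\frac{C^2K_1K_2}{P_1P_2}\ .
\end{equation}
As a check, the eight signed magnifications add up to one. When $P_1P_2>0$, the total magnification is
\begin{equation}\label{muT}
\mu_{\rm T}=A\Big(\frac{K_1}{|P_1|}+\frac{K_2}{|P_2|}\Big)\ .
\end{equation}
It is finite, whereas the total magnification in~\cite{Turimov18} diverges as $1/\beta$.

For the E mode, (i) and (ii) give $P_1,P_2>0$, so there are four images. For the O mode, eight images occur in an open interval of $\vartheta$ for every $Y>0$ and every $X\le2\sqrt2-2\simeq0.83$. Indeed, along the field $\eta=Y$, and Eq.~(\ref{Z}) becomes
\[
Z=Y^3\big[X^2Y-4(1-X)(1+Y)(1+Y-X)\big]\ .
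\]
This is negative when $X^2\le4(1-X)$. Then $K_1>K_2$ and $P_1+P_2>0$ for small $\vartheta>0$, while $P_1+P_2<0$ at $\vartheta=\pi/2$. So $P_1+P_2$ vanishes at an intermediate angle. There $C>0$, which forces $K_1<K_2$ and hence $P_2<0<P_1$. These inequalities persist at nearby angles.

Eight-image configurations are known for galaxy lenses with competing angular terms~\cite{Keeton00,Evans01}. Here they are produced by a single point mass. Table~\ref{tab} compares our results with those of~\cite{Turimov18}, for the frequencies used in that paper.

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\hline
Mode & $\vartheta$ & $\Theta_1/\Theta_{\rm E}$ & $\Theta_2/\Theta_{\rm E}$ & Ring radius$/\Theta_{\rm E}$ from Eq.~(\ref{old}) & $\mu_{\rm T}$\\
\hline
O & $0$ & 1.040 & 1.040 & 1.027 & $\infty$\\
E & $0$ & 1.165 & 1.165 & 1.155 & $\infty$\\
O & $\pi/2$ & 0.959 & 1.047 & 1.047 & 11.5\\
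E & $\pi/2$ & 1.392 & 1.230 & 1.093 & 4.61\\
\hline
\end{tabular}
\caption{\label{tab} Images of an aligned source for $\omega_p=0.4\,\omega$ and $\omega_c=0.6\,\omega$, from Eqs.~(\ref{par})--(\ref{perpE}), (\ref{cross}) and (\ref{muT}).}
\end{table}

\textbf{Number of images --}
Let now $\vartheta\ne0$ and $\bm y\ne0$. Each mode then has at least two and at most eight images.

For the lower bound, note that the images are the critical points of
\[
\tfrac12(\bm x-\bm y)\cdot K^{-1}(\bm x-\bm y)-A\ln\rho-C\cos^2\varphi\ .
\]
This function is strictly convex in $\rho$ and tends to $+\infty$ as $\rho\to0$ and $\rho\to\infty$. Its minimum over $\rho$ is a smooth periodic function of $\varphi$, which has at least two critical points.

For the upper bound, write Eq.~(\ref{map}) as $\bm y=\rho\bm e-\bm g/\rho$, with $\bm e=(\cos\varphi,\sin\varphi)$ and $\bm g=(a_1\cos\varphi,a_2\sin\varphi)$. Then $\bm y\times\bm g=\rho\,\bm e\times\bm g$ and $\bm y\times\bm e=\bm e\times\bm g/\rho$, so that
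\begin{equation}\label{octic}
(\bm y\times\bm e)(\bm y\times\bm g)-(\bm e\times\bm g)^2=0\ .
\end{equation}
Using $\cos^2\varphi+\sin^2\varphi=1$, the left side becomes a homogeneous polynomial of degree eight in $\cos\varphi$ and $\sin\varphi$. It is not identically zero, since its values on the two axes are $K_1Ay_2^2$ and $K_2Ay_1^2$. Each root defines a line through the lens. If $\bm e\times\bm g\ne0$, the line carries at most one image. If $\bm e\times\bm g=0$ and the line carries an image, all three cross products vanish. The root is then multiple, and the line carries at most two images. This proves the bound.

When $K_1\ge K_2$, \emph{and in particular for the E mode at every frequency and angle}, the count is complete. Put $m=\cos^2\varphi$ and
\begin{equation}\label{L}
L(m)=\frac{a_2y_1^2}{m}+\frac{a_1y_2^2}{1-m}+\frac{(a_1+a_2)|y_1y_2|}{\sqrt{m(1-m)}}\ .
\end{equation}
A source off the caustic has
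\begin{equation}\label{count}
\text{four images if }\ \inf_{0<m<1}\frac{L}{f^2}<1\ ,\qquad
\text{two images if }\ \inf_{0<m<1}\frac{L}{f^2}>1\ .
\end{equation}

To prove this we may take $y_1,y_2>0$. Sources on the axes follow by continuity, because the map (\ref{map}) is proper. Put $p=P_2-P_1=2C(K_1-K_2)\ge0$. By (ii) and (iii),
\begin{equation}\label{fp}
f=P_2-pm\ge P_1>p\ .
\end{equation}
Hence $a_1>a_2$. By Eq.~(\ref{map}), an image lies either in the first quadrant with $\rho^2>a_1$, or in the third with $\rho^2<a_2$, or in the second with $a_2<\rho^2<a_1$.

Consider the first and third quadrants. The right side of Eq.~(\ref{J}) is a quadratic in $\rho^2$ with exactly one positive root. Its values at $\rho^2=a_1$ and $\rho^2=a_2$ are, respectively,
\begin{align*}
2\cos^2\varphi\,&\big\{a_1f+\sin^2\varphi\,(pa_1-4C^2K_1K_2)\big\}>0\ ,\\
-2\sin^2\varphi\,&\big\{a_2f-\cos^2\varphi\,(pa_2-4C^2K_1K_2)\big\}<0\ .
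\end{align*}
The first inequality follows from $a_1f\ge K_1AP_1>4C^2K_1K_2$, and the second from Eq.~(\ref{fp}). Thus $J>0$ at any image in the first quadrant, and $J<0$ at any image in the third.

For fixed $\varphi$, each of the two equations (\ref{map}) has one positive root, $\rho_1(\varphi)$ and $\rho_2(\varphi)$. The difference $\rho_1-\rho_2$ has opposite signs near the two ends of either quadrant. At any of its zeros, its derivative is $\rho J/(\partial_\rho y_1\,\partial_\rho y_2)$, which has a fixed sign. Each of the two quadrants therefore contains exactly one image.

In the second quadrant, Eq.~(\ref{map}) is equivalent to
\[
\frac{y_1}{\sqrt m}+\frac{y_2}{\sqrt{1-m}}=\frac f\rho\ ,\qquad
\frac{a_2y_1}{\sqrt m}+\frac{a_1y_2}{\sqrt{1-m}}=\rho f\ .
\]
The images thus correspond one to one to the zeros of $L/f-f$ in $0<m<1$. This function tends to $+\infty$ at both ends, so Eq.~(\ref{count}) follows if it is strictly convex. Since $f$ is linear in $m$, it is enough to examine the three terms of $L/f$:
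\begin{itemize}
\item The first is a positive multiple of $(A/m-2C)/f$. Its second derivative is
\[
\frac{2}{m^3f}\Big[A\Big(1-\frac{pm}{f}\Big)+(A-2Cm)\frac{p^2m^2}{f^2}\Big]>0\ .
\]
\item The second is a positive multiple of the product of $A/(1-m)+2C$ and $1/f$. Both factors are positive, nondecreasing and convex, so the product is convex.
\item The logarithm of the third has second derivative
\[
\frac1{2m^2}+\frac1{2(1-m)^2}+\frac{p^2}{f^2}-\frac{4C^2(K_1+K_2)^2}{(a_1+a_2)^2}\ .
\]
The first two terms add up to at least 4. The last is smaller than 4 in magnitude, because $a_1+a_2>K_1A>C(K_1+K_2)$. The third term of $L/f$ is thus log-convex, and hence convex.
\end{itemize}
This completes the proof. Since $L$ is homogeneous of degree two in $\bm y$, the four-image region is star-shaped about the origin.

\textbf{Ordinary mode across the field --}
For the deflection (\ref{perpO}) the lens equation can be written as
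\begin{equation}\label{CR}
(1\pm\gamma)\beta_{1,2}=(1\pm\gamma)\theta_{1,2}-\Theta_{\rm E}^2\frac{\theta_{1,2}}{\theta^2}\ ,\qquad \gamma=\frac{X}{2-X}\ .
\end{equation}
Up to a rescaling of the source plane, this is the Chang--Refsdal lens~\cite{Chang79}, a point mass with external shear $\gamma$. It has two or four images, as also follows from Eq.~(\ref{count}) after exchanging the axes. At alignment, $\mu_{\rm T}=1/\gamma$.

The shear does not depend on the strength of the field, and it is of the same order as the whole plasma correction. This does not conflict with the unmagnetized limit. For small $Y$, the transverse regime covers only angles of order $Y$ around $\vartheta=\pi/2$, so Eq.~(\ref{CR}) requires $\Theta_{\rm E}\ll Y$.

\textbf{High frequencies --}
For $X\ll1$ and $Y\ll\cos\vartheta$ we have $\eta\simeq\sigma Y\cos\vartheta$, $F'\simeq-2\eta$, $G_3\simeq2X\eta^2$ and $Z\simeq Y_\perp^4-4\eta^3$. To leading order,
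\begin{equation}
C\simeq\frac{XY_\perp^2}{2}\ ,\qquad
P_1\simeq P_2\simeq2XY_\perp^2\Big(1-\frac{\sigma Y\sin^4\vartheta}{8\cos^3\vartheta}\Big)\ .
\end{equation}
The eight-image interval of the O mode thus lies near $\cos\vartheta=Y^{1/3}/2$. For $\cos^3\vartheta\gg Y$, the boundary in Eq.~(\ref{count}) reduces to an astroid, and Eq.~(\ref{muT}) simplifies:
\begin{equation}
|\beta_1|^{2/3}+|\beta_2|^{2/3}=\big(XY_\perp^2\Theta_{\rm E}\big)^{2/3}\ ,\qquad
\mu_{\rm T}\simeq\frac{2}{XY_\perp^2}\ .
\end{equation}
These effects require a photon frequency not far above $\omega_p$ and, except near $\vartheta=\pi/2$, not far above $\omega_c$. They are negligible in the diffuse interstellar medium. There, at 1~GHz, an electron density of $1\,{\rm cm}^{-3}$ and a field of $1\,\mu$G give $X\simeq8\times10^{-11}$ and $Y\simeq3\times10^{-9}$.

\textbf{Time delay --}
The arrival time of a wave packet is $\partial S/\partial\omega$ at fixed end points. Since Eq.~(\ref{S}) is stationary in $\bm\theta$, the arrival time of an image is
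\begin{equation}
t=t_0+M\frac{\partial}{\partial\omega}\Big\{\omega\Big[\frac{(x_1-y_1)^2}{K_1}+\frac{(x_2-y_2)^2}{K_2}-2A\ln\rho-2C\cos^2\varphi\Big]\Big\}\ .
\end{equation}
The derivative is taken at fixed $\bm x$, $\bm y$, $\omega_p$, $\omega_c$ and $\vartheta$, and $t_0$ is common to all images of the mode. For an aligned source, the two pairs of images in Eq.~(\ref{cross}) are separated in time by
\begin{equation}\label{delay}
t_2-t_1=M\frac{\partial}{\partial\omega}\Big\{\omega\Big[A\ln\frac{K_1}{K_2}+2C\Big]\Big\}\ .
\end{equation}
For the O mode across the field this equals $M(1-X)^{-3/2}[(2-3X)\ln(1-X)+2X(2-X)]$, which is approximately $2MX$ for small $X$. A circularly symmetric lens has no such delay.

\subsection{Inhomogeneous plasma}
\label{inhom}

Let us now multiply the electron density by $1+(R_0/r)^\kappa$, with $\kappa\ge1$ and $(R_0/b)^\kappa=O(\epsilon)$. Along the ray the new term obeys the same bounds as $M/r$, so the derivation of Eq.~(\ref{lens}) still applies. By Eq.~(\ref{dH2}), $U$ acquires the term $Q\,(R_0/r)^\kappa$, where
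\begin{equation}
Q=\frac1{2u}\Big(w+\frac{X\delta^2}{wF'}\Big)\ .
\end{equation}
Integrating its transverse gradient along the line, we find that Eq.~(\ref{alpha}) holds with the replacement
\begin{equation}\label{Ab}
A\ \to\ A-Q\,\frac{\sqrt\pi\,\Gamma[(\kappa+1)/2]}{\Gamma(\kappa/2)}\,\frac bM\Big(\frac{R_0}{b}\Big)^\kappa\ .
\end{equation}
As $Y\to0$ at fixed $\vartheta<\pi/2$, we have $K_iQ\to X/[2(1-X)]$, and the refraction term of~\cite{Turimov18} for zero field is recovered. For $\kappa=1$ the replacement is simply $A\to A-QR_0/M$.

No such profile, and no sum of such profiles, can restore the ring. An off-axis image of an aligned source requires $\rho^2=a_1=a_2$. The second identity in Eq.~(\ref{f}) does not contain $A$, and it gives $(K_2-K_1)\rho^2=2CK_1K_2$. For $\vartheta\ne0$, property (iii) shows that this is possible only if $C>0$ and $K_2>K_1$, and then it fixes $\rho$. The equation $a_1=\rho^2$ next fixes $\sin^2\varphi$. Hence at most four images lie off the axes.

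\section{Conclusions \label{conclusion}}

We have solved the weak lensing problem for a static black hole in a uniform magnetic field and a cold plasma, using the full anisotropic dispersion relation. The main findings are the following.

\begin{itemize}
\item The deflection of both modes is given by Eq.~(\ref{alpha}), for any direction and strength of the field above the cutoffs. The resulting lens equation agrees with the exact ray equations up to a relative error $O(\Theta_{\rm E}|\ln\Theta_{\rm E}|)$.

\item The splitting linear in the field is one half of the value in~\cite{Turimov18}. For the ordinary mode passing over a magnetic pole, across the field, the plasma correction has the opposite sign to the one found there.

\item The Einstein ring exists only when the field is along the line of sight. Otherwise an aligned source has four or eight images per mode, with the positions and magnifications (\ref{cross}) and (\ref{eight}). The two pairs on the axes are separated by the delay (\ref{delay}).

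\item The extraordinary mode has two or four images, according to the criterion (\ref{count}). The ordinary mode has between two and eight, and the upper bound is attained. For this mode with $K_1<K_2$ and $C>0$, we have found the exact number only for an aligned source.

\item A power-law inhomogeneity changes only the coefficient $A$, and cannot restore the ring.
\end{itemize}

Strong deflection, moving plasma, coupling between the modes and the low-frequency branches are not covered by this analysis.

\end{document}
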